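\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tdom}{tdom}

\begin{document}
\title[Domatic numbers and clique-width]{A solution to a problem on domatic numbers of graphs of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{domatic number} $\dom(G)$ of a graph $G$ is the largest number of pairwise disjoint dominating sets in $G$. A class of graphs is \emph{DOM-bounded} if the domatic number of its members tends to infinity with their minimum degree.

Chuet, Djelloul, La, Pirot and Zaredehabadi asked, for each $t\geq 3$, whether the graphs of clique-width at most $t$ are DOM-bounded. We show that the answer is yes for $t=3$ and no for every $t\geq 4$. More precisely, clique-width at most $3$ implies $\dom(G)\geq\lfloor\delta(G)/15\rfloor$, whereas there are graphs of clique-width at most $4$ and arbitrarily large minimum degree with $\dom(G)\leq 3$. For linear clique-width the answer is yes for every $t$, and we give a bound which is sharp up to an absolute constant factor.
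\end{abstract}

\maketitle

\section{Introduction}
A set $D$ of vertices of a finite simple graph $G$ is \emph{dominating} if every vertex outside $D$ has a neighbour in $D$, and \emph{total dominating} if every vertex of $G$ has one. The \emph{domatic number} $\dom(G)$, introduced by Cockayne and Hedetniemi \cite{CH77}, is the maximum number of pairwise disjoint dominating sets. We write $\tdom(G)$ for the corresponding number for total dominating sets. The union of two disjoint dominating sets is total dominating, and so
\begin{equation}\label{e:total}
\tdom(G)\leq\dom(G)\leq 2\tdom(G)+1.
\end{equation}

Every graph satisfies $\dom(G)\leq\delta(G)+1$, where $\delta(G)$ is the minimum degree, and Ore \cite{O62} observed that $\dom(G)\geq 2$ if $G$ has no isolated vertex. Zelinka \cite{Z83} showed that no assumption on the minimum degree forces a third dominating set. In analogy with $\chi$-boundedness, Chuet, Djelloul, La, Pirot and Zaredehabadi \cite{CDLPZ26} call a class of graphs \emph{DOM-bounded} if there is a function $f$ tending to infinity such that $\dom(G)\geq f(\delta(G))$ for all $G$ in the class. They proved that cographs, which are the graphs of clique-width at most $2$ \cite{CO00}, form such a class, and they posed the following problem.

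\begin{prob}[{\cite[Problem 2]{CDLPZ26}}]\label{p:cw}
For a fixed integer $t\geq 3$, is the class of graphs of clique-width at most $t$ DOM-bounded?
\end{prob}

Here the \emph{clique-width} of $G$ is the least $t$ for which $G$ has a \emph{$t$-expression}. Such an expression builds $G$ from single vertices with labels in $[t]=\{1,\ldots,t\}$ by three operations: taking the disjoint union of two labelled graphs, relabelling all vertices of label $i$ with label $j$, and \emph{joining} two distinct labels $i$ and $j$, that is, adding all edges between vertices of label $i$ and vertices of label $j$. The \emph{linear clique-width} is defined in the same way, except that one of the two graphs in each disjoint union must be a single vertex.

Several other classes are known to be DOM-bounded. Farber \cite{F84} proved that $\dom(G)=\delta(G)+1$ for strongly chordal graphs. Feige, Halld\'orsson, Kortsarz and Srinivasan \cite{FHKS02} proved that $\dom(G)=\Omega(\delta(G)/\log\Delta(G))$, which covers regular graphs, and Chuet et al.\ \cite{CDLPZ26} gave a linear bound for line graphs.

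We answer Problem~\ref{p:cw} for every $t$.

\begin{theorem}\label{t:main}
The class of graphs of clique-width at most $t$ is DOM-bounded if and only if $t\leq 3$.
\end{theorem}

The negative half rests on a hypergraph of Pach, Tardos and T\'oth \cite{PTT09}, which they used to construct indecomposable coverings of the plane. We show that four labels suffice to turn it into a graph of large minimum degree. With a fifth label, even Ore's bound cannot be improved.

\begin{theorem}\label{t:four}
For every integer $m\geq 2$ there are graphs $G_m$ and $G'_m$ of minimum degree $m$ such that $G_m$ has clique-width at most $4$ and $\dom(G_m)\leq 3$, while $G'_m$ has clique-width at most $5$ and $\dom(G'_m)=2$.
\end{theorem}

Most of the work lies in the positive half, where we obtain a linear bound. We have not tried to optimise the constant.

\begin{theorem}\label{t:three}
Let $G$ be a graph of clique-width at most $3$ and let $k\geq 1$ be an integer. Then $V(G)$ can be coloured with $k$ colours so that every vertex of degree at least $15k$ has neighbours of all $k$ colours. In particular, $\dom(G)\geq\tdom(G)\geq\lfloor\delta(G)/15\rfloor$.
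\end{theorem}

Theorem~\ref{t:main} is immediate from Theorems~\ref{t:four} and~\ref{t:three}. The same results answer the analogous question for rank-width. Graphs of rank-width at most $1$ are distance-hereditary \cite{O05}, and therefore have clique-width at most $3$ \cite{GR00}, while we shall see that $G_m$ has rank-width at most $2$. Thus the graphs of rank-width at most $r$ are DOM-bounded if and only if $r\leq 1$.

Finally, the branching in the expressions for $G_m$ is unavoidable, however large a fixed number of labels we allow.

\begin{theorem}\label{t:linear}
Every graph $G$ of linear clique-width at most $t$ satisfies
\[
\dom(G)\geq\tdom(G)\geq\left\lfloor\frac{\delta(G)}{5t}\right\rfloor .
\]
On the other hand, for all integers $n,g\geq 1$ there is a graph of linear clique-width at most $2n+2$ and minimum degree $ng$ whose domatic number is less than $4g$.
\end{theorem}

\section{Construction of the graphs with small domatic number}
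In this section we prove Theorem~\ref{t:four}. Both graphs consist of the comparability graph of a rooted tree and some further vertices, each of which is adjacent to a prescribed set of $m$ nodes of the tree.

A \emph{branch} of a rooted tree is the set of nodes on a path from the root to a leaf. Let $T$ be the rooted tree in which every non-leaf node has $m$ children and every branch has $m$ nodes. Call a subset of $V(T)$ \emph{special} if it is a branch or the set of children of a non-leaf node. The graph $G_m$ has the nodes of $T$ as vertices, two of them being adjacent if one is an ancestor of the other. For each special set $X$ it has one further vertex $s_X$, whose neighbourhood is $X$.

The special sets form the hypergraph of Pach, Tardos and T\'oth \cite{PTT09}, and the following lemma is theirs.

\begin{lemma}\label{l:ptt}
Whenever $V(T)$ is partitioned into two sets, one of them contains a special set.
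\end{lemma}
\begin{proof}
Let $A$ be the set containing the root. If the other set contains no special set, then every non-leaf node has a child in $A$, and so $A$ contains a branch.
\end{proof}

\begin{lemma}\label{l:degree}
$\delta(G_m)=m$ and $\dom(G_m)\leq 3$.
\end{lemma}
\begin{proof}
Each $s_X$ has degree $m$. A node of $T$ lies on some branch $X$, and is adjacent to $s_X$ and to the other $m-1$ nodes of $X$. Hence $\delta(G_m)=m$. A total dominating set meets every special set, so Lemma~\ref{l:ptt} gives $\tdom(G_m)\leq 1$. Now apply \eqref{e:total}.
\end{proof}

\begin{lemma}\label{l:width}
$G_m$ has clique-width at most $4$ and rank-width at most $2$.
\end{lemma}
\begin{proof}
For a node $x$ let $T_x$ be the subtree consisting of $x$ and its descendants. Let $H_x$ be the labelled induced subgraph of $G_m$ on the following vertices:
\begin{itemize}
\item $x$, with label $1$;
\item the other nodes of $T_x$, and the vertices $s_X$ for branches $X$ ending in $T_x$, with label $2$;
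\item the vertices $s_X$ for which $X$ is the set of children of a node of $T_x$, with label~$3$.
\end{itemize}
We build $H_x$ recursively. If $x$ is the leaf of the branch $X$, we take $x$ with label $1$ and $s_X$ with label $2$, and join $1$ and $2$. Otherwise let $X$ be the set of children of $x$. We take the disjoint union of the $H_y$ with $y\in X$, add $s_X$ with label $4$, and join $1$ and $4$. Then we relabel $4$ as $3$ and $1$ as $2$, add $x$ with label $1$, and join $1$ and $2$. At the root this gives a $4$-expression for $G_m$.

For every subexpression, the vertices it contains have at most two distinct non-empty neighbourhoods in the rest of $G_m$. Hence the binary tree formed by the disjoint unions yields a rank-decomposition of width at most $2$.
\end{proof}

To obtain $G'_m$ we iterate the hypergraph construction, as Dam\'asdi and P\'alv\"olgyi \cite{DP22} did for discs. Let $T'$ be a rooted tree in which every branch has $m$ nodes and the set of children of each non-leaf node is a copy of $V(T)$. Two nodes of $T'$ are adjacent in $G'_m$ if one is an ancestor of the other in $T'$. We add a vertex $s_X$ with neighbourhood $X$ whenever $X$ is a branch of $T'$ or a special set in one of the copies of $V(T)$.

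\begin{lemma}
$\delta(G'_m)=m$ and $\dom(G'_m)=2$.
\end{lemma}
\begin{proof}
The minimum degree is found as in Lemma~\ref{l:degree}, and Ore's bound gives $\dom(G'_m)\geq 2$. Suppose there are three disjoint dominating sets $D_1,D_2,D_3$. We may assume that they partition the vertex set and that the root of $T'$ lies in $D_1$. For each vertex $s_X$, the set $X$ meets at least two of the $D_i$. By Lemma~\ref{l:ptt}, no copy of $V(T)$ is contained in $D_2\cup D_3$. So every non-leaf node of $T'$ has a child in $D_1$, and some branch $X$ of $T'$ is contained in $D_1$, a contradiction.
\end{proof}

\begin{lemma}
$G'_m$ has clique-width at most $5$.
\end{lemma}
\begin{proof}
For a node $x$ of $T'$ define $H_x$ as in Lemma~\ref{l:width}, where label $3$ is now carried by the vertices $s_X$ for special sets $X$ among the children of a node of $T'_x$. Leaves are treated as before. Let $x$ be a non-leaf node, identify its children with the nodes of $T$, and suppose that we have built $H_a$ for all $a\in V(T)$.

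We build auxiliary graphs $J_a$ by recursion on $T$. If $a$ is the leaf of a branch $X$ of $T$, we add $s_X$ to $H_a$ with label $4$ and join $1$ and $4$. Otherwise let $X$ be the set of children of $a$ in $T$. We take the disjoint union of the $J_b$ with $b\in X$, add $s_X$ with label $5$, join $1$ and $5$, and relabel $5$ as $3$ and $1$ as $2$. Then we take the disjoint union with $H_a$ and join $1$ and $4$.

In $J_a$ the only vertex of label $1$ is $a$, and label $4$ is carried by the vertices $s_X$ for the branches $X$ of this copy of $T$ that contain $a$. To obtain $H_x$, we take $J_a$ for the root $a$ of $T$, relabel $4$ as $3$ and $1$ as $2$, add $x$ with label $1$, and join $1$ and $2$.
\end{proof}

\section{Construction of the colouring for clique-width three}
We now prove Theorem~\ref{t:three}. We shall run through a $3$-expression for $G$ backwards. Whenever two sets are joined, each asks the other for the colours it still needs, and these requests are recorded by tokens which eventually settle on single vertices. The danger is that the neighbours of a vertex are all used up by requests made for other vertices. We show that with three labels this can affect only $O(k)$ of its neighbours.

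View the expression as a rooted tree, with the last operation at the top and the vertices of $G$ as its leaves. For a node $x$, let $V_x$ be the vertex set of the labelled graph produced at $x$, and call its non-empty label classes the \emph{classes at $x$}. There are at most three of them. If $x$ is not a leaf, then each class at $x$ is a disjoint union of classes at the children of $x$, which we call its \emph{parts}. Consequently, if $y$ is below $x$, then a class at $y$ is contained in every class at $x$ that it meets. In particular, the classes containing a given vertex form a chain under inclusion.

A class is \emph{small} if it has fewer than $k$ vertices, and \emph{large} otherwise. We say that two classes $C$ and $C'$ are \emph{linked at $x$} if the operation at $x$ joins them and no small class, at any node, contains $C\cup C'$. Linked classes are complete to each other in $G$, and every edge of $G$ either lies inside a small class or runs between two linked classes.

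A class $C$ at $x$ is \emph{rich} if it contains a large class which is linked at $x$ or at a node below $x$. Rich classes are large. Moreover, a rich class at $x$ which is not itself linked at $x$ has a rich part.

During the procedure, classes hold \emph{tokens}, each of which has a colour in $[k]$. A class $C$ always holds at most $|C|$ tokens, all of different colours, and it is \emph{full} if it holds exactly $|C|$. We also record which colours have been \emph{secured} for each vertex. At the start there are no tokens and no colour is secured. We process every node $x$ after its parent, in two steps.

\begin{enumerate}[label=(\arabic*)]
\item If two classes are linked at $x$, do the following for both ways of naming them $C$ and $C'$. As long as $C'$ is not full and some colour is neither secured for the vertices of $C$ nor present on a token in $C'$, create a token of such a colour in $C'$. We say that $C$ \emph{requests} this token. Afterwards, secure the colours of all tokens in $C'$ for all vertices of $C$.
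\item If $x$ is not a leaf, pass the tokens of each class at $x$ to its parts. If the class has a rich part, all its tokens go to one rich part. Otherwise distribute them arbitrarily, giving no part more tokens than it has vertices.
\end{enumerate}

Step (1) is well defined: the vertices of a class at $x$ share a class at every node above $x$, so the same colours have been secured for all of them. Step (2) is possible because a rich part has at least $k$ vertices. By the \emph{tokens at $x$} we mean those held by the classes at $x$ between the two steps.

Each token ends at a leaf, and each leaf receives at most one token. Give each vertex the colour of its token, or colour $1$ if it has none. A token held by a class ends at a vertex of that class, so every colour secured for a vertex appears on one of its neighbours. It therefore suffices to fix a vertex $v$ for which some colour is never secured, and to show that $d(v)<15k$.

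Let $P$ be the path from the root of the expression to $v$. For $x\in P$ let $D_x$ be the class at $x$ containing $v$. Let $U$ be the set of neighbours of $v$ which do not lie in a common small class with $v$. Since the classes containing $v$ form a chain,
\begin{equation}\label{e:U}
d(v)<|U|+k.
\end{equation}
For $u\in U$ let $y(u)$ be the highest node $x\in P$ at which the class containing $u$ is linked to $D_x$.

\begin{lemma}\label{l:full}
For every $u\in U$, the class at $y(u)$ containing $u$ is small, and it is full after step \textup{(1)}.
\end{lemma}
\begin{proof}
If it were not full, or if it were full and large, then step (1) would secure every colour for $v$.
\end{proof}

It follows that each $u\in U$ receives a token $\tau(u)$, and that $\tau(u)$ is one of the tokens at $y(u)$. Let $b(u)$ be the node at which $\tau(u)$ was created. This node lies on $P$, at or above $y(u)$, and from there on $\tau(u)$ is always held by the class containing~$u$.

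Let $U_0$ be the set of $u\in U$ with $b(u)=y(u)$. For $u\in U\setminus U_0$, let $z(u)$ be the lowest node strictly above $y(u)$ at which the class containing $u$ is linked, and call this class $Z(u)$. As $b(u)$ is such a node, $z(u)$ exists and lies at or below $b(u)$. We divide $U\setminus U_0$ into
\[
U_1:=\{u\in U\setminus U_0 : v\in Z(u)\}
\quad\text{and}\quad
U_2:=\{u\in U\setminus U_0 : v\notin Z(u)\}.
\]

\begin{lemma}\label{l:small}
Let $u\in U\setminus U_0$. Every class which is contained in $Z(u)$ and is linked at a node strictly below $z(u)$ is small.
\end{lemma}
\begin{proof}
Otherwise $Z(u)$ has a rich part, so at $z(u)$ the token $\tau(u)$ is passed to a rich class. At the nodes strictly between $z(u)$ and $y(u)$ the class holding $\tau(u)$ is not linked, so each time the token is again passed to a rich class. Hence the class at $y(u)$ containing $u$ is rich, and therefore large. This contradicts Lemma~\ref{l:full}.
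\end{proof}

\begin{lemma}\label{l:U01}
$|U_0|\leq k$ and $|U_1|\leq k$.
\end{lemma}
\begin{proof}
For $u\in U_0$ the token $\tau(u)$ is requested by the class containing $v$, and its colour is then secured for $v$. This happens at most once for each colour, so $|U_0|\leq k$.

Suppose that $u,u'\in U_1$ and that $z(u')$ is strictly below $z(u)$. Both $Z(u)$ and $Z(u')$ contain $v$, so $Z(u')\subseteq Z(u)$, and $Z(u')$ is small by Lemma~\ref{l:small}. But $Z(u')$ contains both $u'$ and $v$, contrary to $u'\in U$. Thus $z(u)$ is the same node $z$ for all $u\in U_1$. The tokens of these vertices are all held by $D_z$, so there are at most $k$ of them.
\end{proof}

So far we have not used that there are only three labels.

\begin{lemma}\label{l:U2}
$|U_2|\leq 12k$.
\end{lemma}
\begin{proof}
Suppose not. Then $13$ vertices of $U_2$ have the same colour $\gamma$. For each such vertex $u$ consider the interval of $P$ from $b(u)$ to $y(u)$, including its ends. There are at most three tokens of colour $\gamma$ at any node, so no node lies in more than three of these intervals. They can therefore be split into three families of pairwise disjoint intervals, one of which has at least five members. Let $u_0,\ldots,u_4$ be vertices with pairwise disjoint intervals, listed from the top down, and write $z_i:=z(u_i)$ and $Z_i:=Z(u_i)$.

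Let $i\in\{1,2,3\}$, and let $W_i$ be the class linked to $Z_i$ at $z_i$. We have $Z_i\neq D_{z_i}$ because $u_i\in U_2$, and $W_i\neq D_{z_i}$ because $z_i$ is strictly above $y(u_i)$. As there are at most three classes at $z_i$, it follows that
\[
V_{z_i}=D_{z_i}\cup W_i\cup Z_i .
\]
At $y(u_0)$ the colour $\gamma$ is secured for all vertices of $D_{y(u_0)}\supseteq D_{z_i}$. At $z_i$ it is secured for all vertices of $W_i$, since $Z_i$ holds $\tau(u_i)$. Hence
\begin{equation}\label{e:request}
\text{a class requesting a token of colour $\gamma$ strictly below $z_i$ is contained in $Z_i$.}
\end{equation}

By \eqref{e:request}, the class which requests $\tau(u_4)$ is contained in $Z_1\cap Z_2\cap Z_3$. These three classes therefore meet, and so $Z_1\supseteq Z_2\supseteq Z_3$. Lemma~\ref{l:small}, applied to $u_1$, shows that $Z_2$ is small.

Now consider the two classes linked at $b(u_3)$, which is strictly below $z_2$. One of them requests $\tau(u_3)$, and so is contained in $Z_2$ by \eqref{e:request}. The other contains $u_3\in Z_3\subseteq Z_2$, and so it too is contained in $Z_2$. But two linked classes are never contained in a common small class.
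\end{proof}

By \eqref{e:U} and Lemmas~\ref{l:U01} and~\ref{l:U2} we have $d(v)<15k$, as required. If $\delta(G)\geq 15k$, then the $k$ colour classes are disjoint total dominating sets. This proves Theorem~\ref{t:three}.

\section{Constructions for linear clique-width}
The two assertions of Theorem~\ref{t:linear} follow from the next two lemmas.

\begin{lemma}
Let $G$ have linear clique-width at most $t$ and let $k\geq 1$ be an integer. Then $V(G)$ can be coloured with $k$ colours so that every vertex of degree at least $5tk$ has neighbours of all $k$ colours.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_N$ be the vertices in the order in which a linear $t$-expression adds them, and put $V_i:=\{v_1,\ldots,v_i\}$. For $1\leq i<N$ let $\mathcal{Q}_i$ be the partition of $V_i$ into label classes just before $v_{i+1}$ is added. It has at most $t$ classes, and vertices in the same class have the same neighbours outside $V_i$. For $i<j$, each class of $\mathcal{Q}_i$ is contained in a class of $\mathcal{Q}_j$.

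Among all classes of these partitions with at least $2k$ vertices, call the inclusion-minimal ones \emph{blocks}. Distinct blocks are disjoint. In each block choose $k$ disjoint pairs of vertices, and call the two vertices of a pair \emph{partners}. Given a partial colouring, a vertex is \emph{free} if it is uncoloured and has no coloured partner.

We first consider $v_1,\ldots,v_N$ in turn. If $v_i$ has at least $3tk$ neighbours outside $V_i$, then for each colour missing from these neighbours we give that colour to a free one of them, \emph{on behalf of $v_i$}.

We check that a free neighbour is available whenever $v_i$ misses a colour $\gamma$. Once a vertex outside $V_i$ has been coloured on behalf of a member of a class $Q\in\mathcal{Q}_i$, it is a later neighbour of every member of $Q$, so its colour is never again used on behalf of a member of $Q$. Thus each combination of a class of $\mathcal{Q}_i$ and a colour accounts for at most one coloured vertex outside $V_i$, and the class of $v_i$ together with $\gamma$ accounts for none. Hence fewer than $tk$ vertices outside $V_i$ are coloured, and they have fewer than $tk$ partners. Any other vertex outside $V_i$ which is not free has its partner in $V_i$. A block meeting both $V_i$ and its complement is a class of some $\mathcal{Q}_j$ with $j>i$, and so contains a class of $\mathcal{Q}_i$. There are at most $t$ such blocks, and they contain at most $tk$ pairs. Altogether, fewer than $3tk$ vertices outside $V_i$ are not free, as required.

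After this stage every pair still contains an uncoloured vertex. We use these vertices to make all $k$ colours appear in every block, and colour any remaining vertices arbitrarily.

Suppose that $d(v_i)\geq 5tk$. If $v_i$ has at least $3tk$ neighbours outside $V_i$, then all colours appear on them. Otherwise it has more than $2tk$ neighbours in $V_{i-1}$. These form a union of at most $t$ classes of $\mathcal{Q}_{i-1}$, one of which has at least $2k$ vertices and so contains a block.
\end{proof}

The matching example is a blow-up of Zelinka's construction \cite{Z83}. Vertices attached to unions of blown-up sets are used similarly in \cite{BELMPS17}.

\begin{lemma}
For all integers $n,g\geq 1$ there is a graph $G$ of linear clique-width at most $2n+2$ with $\delta(G)=ng$ and $\dom(G)<4g$.
\end{lemma}
\begin{proof}
Take a complete graph whose vertex set is the disjoint union of sets $A_1,\ldots,A_{2n}$ of size $g$. For each $X\subseteq[2n]$ of size $n$, add a vertex $s_X$ with neighbourhood $\bigcup_{i\in X}A_i$. The resulting graph $G$ has minimum degree $ng$. We can build it one vertex at a time, starting with the complete graph. Each new vertex is added with label $2n+1$ and joined to the appropriate labels. It is then relabelled $i$ if it lies in $A_i$, and $2n+2$ otherwise.

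A total dominating set meets at least $n+1$ of the sets $A_i$, since otherwise some $s_X$ has no neighbour in it. Hence $\tdom(G)\leq 2ng/(n+1)<2g$, and \eqref{e:total} gives $\dom(G)\leq 4g-1$.
\end{proof}

\end{document}
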